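\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\AA}{\mathfrak A}
\newcommand{\BB}{\mathfrak B}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IS}{\mathbb S}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\id}{\mathrm{id}}
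\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[A differential characterization of KMS-symmetric generators]{A differential characterization of the generators of KMS-symmetric quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a quadratic form comes from a KMS-symmetric quantum dynamical semigroup if and only if it is the square of a closable derivation with values in an accretive Tomita bimodule. The von Neumann algebra and the reference weight are arbitrary, the form may be unbounded, the semigroup need not be unital and the bimodule need not be normal. This completes results of Wirth for GNS-symmetric semigroups and of Vernooij and Wirth, who characterized the bounded forms and represented the unbounded ones. The derivation is unique unless the energy grows at the largest possible rate along the modular group. At that rate uniqueness can fail, as we show using half-sided translations.
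\end{abstract}

\maketitle

\section{Introduction}

Quantum Markov semigroups model the irreversible evolution of open quantum systems, and a basic problem of their theory is to recognize the operators that generate them. Bounded generators are understood through the work of Lindblad \cite{Lin76}, Gorini--Kossakowski--Sudarshan \cite{GKS76} and Christensen--Evans \cite{CE79}. To treat unbounded generators one usually assumes symmetry with respect to a reference weight. The generator can then be replaced by a closed quadratic form on a Hilbert space, a completely Dirichlet form \cite{AHK77,DL92,GL95,Cip97,GL99}.

For a trace, Cipriani and Sauvageot \cite{CS03} identified these forms with the squares $\norm{\delta(\cdot)}^2$ of closable derivations into Hilbert bimodules. Their theorem has two halves. The first attaches a differential calculus to a semigroup. The second produces a semigroup from a derivation: one checks the product rule on a small algebra, checks closability, and obtains complete positivity.

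Wirth \cite{Wir22} extended the first half to GNS-symmetric quantum Markov semigroups, that is, to those symmetric semigroups that commute with the modular group. His derivations take values in Tomita bimodules, which carry a conjugation and a unitary group covering the modular group, and they are unique. He obtained the second half for nearly inner derivations in \cite{Wir22} and, by Haagerup reduction, for closable derivations into \emph{normal} Tomita bimodules in \cite{Wir24}. The bimodules produced by the first half are not always normal, so the two halves do not quite match.

The general Beurling--Deny theory of \cite{GL95,Cip97,GL99} concerns the larger class of KMS-symmetric semigroups, which need not commute with the modular group. Park \cite{Par00} constructed bounded Dirichlet forms of this kind by averaging inner derivations along the modular group. For unital semigroups and a reference state, Vernooij and Wirth \cite{VW23} showed that the form is always the square of a derivation. They proved uniqueness for bounded generators and left it open for unbounded ones. In the recent article \cite{VW26} they discovered what replaces modular invariance: the modular group acts on the form domain, and the square root of its analytic generator is accretive there. They deduce that the domain contains a Tomita algebra as a core, they characterize the \emph{bounded} forms in terms of derivations, and they give a corresponding representation of the unbounded ones.

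In this article we prove the characterization for all forms and settle the question of uniqueness. Let $\phi$ be a normal semi-finite faithful weight on a von Neumann algebra $\M$ and let $U_z=\Delta_\phi^{iz}$. An accretive Tomita bimodule is defined like a Tomita bimodule, except that its actions may be degenerate and its group $(\U_z)$ is only required to satisfy $\Re\langle\xi,\U_{is}\xi\rangle\geq0$ for $0\leq s\leq\frac12$.

\begin{maintheorem}
A quadratic form $\E$ on $L_2(\M,\phi)$ is the form of a KMS-symmetric quantum dynamical semigroup if and only if it is the closure of $\norm{\delta(\cdot)}^2$ for a closable symmetric derivation $\delta$ from a Tomita subalgebra into an accretive Tomita bimodule.

If $\E(U_ta)=o(e^{2\pi\abs t})$ as $t\to\pm\infty$ for all $a\in\dom(\E)$, then $\E$ determines $\delta$, on its domain, up to isomorphism. The bound $\E(U_ta)\leq e^{2\pi\abs t}\E(a)$ always holds, and there is a unital semigroup, symmetric with respect to a state, for which it is attained and the derivation is not unique.
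\end{maintheorem}

The main new point is the implication from derivations to semigroups. It is new even under GNS symmetry, where it removes the normality assumption of \cite{Wir24}. We also show that accretivity is necessary for each individual derivation, so that no weaker condition would do. The opposite implication is due to \cite{VW23,VW26} for unital semigroups and states. There our contribution is the extension to weights and non-unital semigroups.

The difficulty is to show that the closure of a derivation is stable under truncation. For a trace this follows from the chain rule. Without a trace, truncation is not a function in the Tomita algebra, and without modular invariance the semigroup does not pass to the crossed product used in \cite{Wir24}. We approximate the absolute value by the solution of a Riccati equation, formally $(a^2+\epsilon^2\phi)^{1/2}$. The product rule predicts its derivative as the solution of a linear equation, and accretivity makes this equation solvable with a contractive estimate. Both solutions are real analytic in a parameter, so it suffices to confirm the prediction on Taylor coefficients, where it is an algebraic identity.

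The article is organized as follows. Sections \ref{sec:prelim} and \ref{sec:QMS} contain preliminaries and a criterion for the Dirichlet property. Section \ref{sec:bimodules} introduces accretive Tomita bimodules and accretive derivations. In Section \ref{sec:converse} we pass from derivations to Dirichlet forms (Theorem \ref{thm:converse}). In Section \ref{sec:forward} we go in the other direction (Theorem \ref{thm:existence}) and prove the characterization (Theorem \ref{thm:char}) and the uniqueness result (Theorem \ref{thm:unique}). Section \ref{sec:examples} contains an unbounded version of Park's construction and the counterexample to uniqueness (Theorem \ref{thm:nonunique}).

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and record two elementary lemmas. The modular theory we use can be found in \cite[Chapters VI--VIII]{Tak03}. Inner products are linear in the second argument.

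\subsection{Weights and Tomita algebras}

Throughout, $\phi$ is a normal semi-finite faithful weight on $\M$, and $\M$ acts on $H=L_2(\M,\phi)$. We write $\p_\phi=\{x\in\M_+\mid\phi(x)<\infty\}$, $\m_\phi=\operatorname{lin}\p_\phi$ and $\n_\phi=\{x\mid x^\ast x\in\p_\phi\}$. The GNS map is $\Lambda\colon\n_\phi\to H$, the modular objects are $\Delta$ and $J$, and
\[
U_z=\Delta^{iz},\qquad \sigma_t=U_t\,\cdot\,U_{-t},\qquad H_\infty=\bigcap_{z\in\IC}\dom(U_z).
\]
The $J$-fixed vectors of a subspace $D$ are denoted by $D^J$.

The left-bounded vectors are the vectors $\Lambda(x)$, and $\pi_l(\Lambda(x))=x$. A vector $b$ is right-bounded if $Jb$ is left-bounded, and then $\pi_r(b)=J\pi_l(Jb)J\in\M'$. One has $\pi_l(a)b=\pi_r(b)a$, and this vector is written $ab$. The maximal Tomita algebra $\AA_\phi$ consists of all $a\in H_\infty$ with $U_za\in\Lambda(\n_\phi\cap\n_\phi^\ast)$ for all $z$. On $\AA_\phi$ we have
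\[
a^\sharp=U_{i/2}Ja,\quad a^\flat=U_{-i/2}Ja,\quad JU_z=U_{\bar z}J,\quad J\pi_r(a)^\ast J=\pi_l(U_{i/2}a),
\]
and $z\mapsto\pi_l(U_za)=\sigma_z(\pi_l(a))$ is entire in norm. By a \emph{Tomita subalgebra} we mean a subalgebra $\AA\subset\AA_\phi$ that is dense in $H$ and invariant under $J$ and all $U_z$.

For $x\in\n_\phi\cap\n_\phi^\ast$ let $\iota(x)=\Delta^{1/4}\Lambda(x)$. Then $J\iota(x)=\iota(x^\ast)$. If $h\in\p_\phi$, then $\langle\iota(h),\iota(x)\rangle=\langle J\Lambda(h^{1/2}),xJ\Lambda(h^{1/2})\rangle$. Hence, for $\lambda\in\IR$,
\begin{equation}\label{eq:pairing}
x=x^\ast\leq\lambda\quad\Longrightarrow\quad\langle\iota(h),\iota(x)\rangle\leq\lambda\phi(h).
\end{equation}
If $f\in L_1(\IR)$ and $x\in\n_\phi$, then $\int f(t)\sigma_t(x)\,dt$ lies in $\n_\phi$ and is mapped to $\int f(t)U_t\Lambda(x)\,dt$ by $\Lambda$. We will often take for $f$ the Gaussians $f_n(z)=\sqrt{n/\pi}\,e^{-nz^2}$.

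\subsection{Holomorphic functions on a strip}

Let
\[
\IS=\{z\in\IC\mid\abs{\Im z}\leq\tfrac14\},\qquad p(z)=\frac2{\cosh2\pi z}.
\]
On $\IR$ the function $p$ is a probability density, and $p(t-r)\leq e^{2\pi\abs r}p(t)$. In the interior of $\IS$ we have $\Re p>0$ and $\abs{p(z)}\leq p(\Re z)/\cos(2\pi\Im z)$.

\begin{lemma}\label{lem:strip}
\begin{enumerate}[(a)]
\item If $F$ is an entire function with values in a Banach space and $\norm{F(z)}=O(e^{\pi\abs{\Re z}})$ on $\IS$, then
\[
F(0)=\frac12\int_\IR p(t)\bigl(F(t+i/4)+F(t-i/4)\bigr)\,dt.
\]
\item If $g$ is entire, real on $\IR$, and $\Re g\geq0$ on $\IS$, then the limits $\alpha_\pm=\lim_{t\to\infty}e^{-2\pi t}g(\pm t)$ exist and
\[
g(z)=\int_\IR p(t-z)\Re g(t+i/4)\,dt+\alpha_+e^{2\pi z}+\alpha_-e^{-2\pi z}
\]
in the interior of $\IS$. The integral is $o(e^{2\pi\abs z})$ for real $z\to\pm\infty$, and $g(t)\leq e^{2\pi\abs t}g(0)$ for $t\in\IR$.
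\end{enumerate}
\end{lemma}
\begin{proof}
For (a) apply the residue theorem to $F(z)/\sinh2\pi z$. For (b), the map $z\mapsto e^{2\pi z}$ turns $\Re g$ into a non-negative harmonic function on the right half-plane that is continuous up to the boundary except at $0$ and $\infty$. Its Herglotz measure consists of the boundary values and of possible atoms at these two points. This gives the formula for real $z$ with some $\alpha_\pm\geq0$, and the identity theorem extends it. The other claims follow from $p(t-r)\leq e^{2\pi\abs r}p(t)$ and dominated convergence.
\end{proof}

In particular, $\int p(t)U_t\,dt=2(\Delta^{1/4}+\Delta^{-1/4})^{-1}$.

\subsection{Quadratic forms and the modular group}

Quadratic forms are non-negative and take the value $\infty$ outside their domain. We use the same symbol for the associated sesquilinear form.

\begin{lemma}\label{lem:analytic}
Let $\Q$ be a closed densely defined form on $H$ with $\Q\circ U_t\leq e^{2\pi\abs t}\Q$ for all $t\in\IR$. Then $(U_t)$ is strongly continuous for the form norm. If $a\in H_\infty$ and $U_za\in\dom(\Q)$ for all $z$, then $z\mapsto U_za$ is entire for the form norm.
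\end{lemma}
\begin{proof}
The functionals $\langle\xi,\cdot\,\rangle$ with $\xi\in H$ are dense in the dual of $\dom(\Q)$. So the locally bounded group $(U_t)$ is weakly, hence strongly, continuous on $\dom(\Q)$. For the same reason, the second claim follows once $z\mapsto\Q(U_za)$ is locally bounded. By the spectral theorem, $\Q=\sup_n\norm{L_n\,\cdot\,}^2$ with bounded operators $L_n$. The maximum principle on the strip $\abs{\Im z}\leq r$ gives
\[
\norm{e^{-z^2}L_nU_za}\leq\sup_{t\in\IR}e^{r^2-t^2+\pi\abs t}\max_\pm\Q(U_{\pm ir}a)^{1/2},
\]
which does not depend on $n$.
\end{proof}

\section{Quantum dynamical semigroups and Dirichlet forms}\label{sec:QMS}

In this section we recall the Beurling--Deny correspondence and reduce the Dirichlet property to an estimate for one metric projection.

A \emph{quantum dynamical semigroup} is a pointwise $\sigma$-weakly continuous semigroup $(\Phi_t)$ of normal completely positive contractions on $\M$. It is a \emph{quantum Markov semigroup} if each $\Phi_t$ is unital. It is \emph{KMS-symmetric} if $\phi\circ\Phi_t\leq\phi$ and $\langle\iota(\Phi_tx),\iota(y)\rangle=\langle\iota(x),\iota(\Phi_ty)\rangle$ for all $x,y\in\m_\phi$.

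Let $C$ be the closure of $\{\iota(x)\mid x\in\n_\phi,\ 0\leq x\leq1\}$, and let $C_n$ be the corresponding set for the weight $\phi\otimes\operatorname{tr}_n$ on $\M\otimes M_n(\IC)$. A closed densely defined form $\E$ with associated semigroup $(T_t)$ is a \emph{completely Dirichlet form} if $T_t\otimes\id_n$ leaves $C_n$ invariant for all $t$ and $n$. Such a form satisfies $\E\circ J=\E$. We use the following result of Goldstein and Lindsay \cite[Theorems 4.9, 5.7]{GL99}; for states see also \cite{GL95,Cip97}.

\begin{theorem}\label{thm:GL}
The relation $T_t\iota(x)=\iota(\Phi_tx)$, $x\in\m_\phi$, is a bijection between the KMS-symmetric quantum dynamical semigroups $(\Phi_t)$ and the semigroups $(T_t)$ of completely Dirichlet forms.
\end{theorem}

The GNS-symmetric semigroups correspond to the forms with $\E\circ U_t=\E$. For the criterion, consider the closed convex sets
\begin{align*}
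H_+&=\{\xi\in H^J\mid\langle\iota(h),\xi\rangle\geq0\text{ for all }h\in\p_\phi\},\\
K&=\{\xi\in H^J\mid\langle\iota(h),\xi\rangle\leq\phi(h)\text{ for all }h\in\p_\phi\},
\end{align*}
and let $\pr_K$ be the metric projection of $H^J$ onto $K$. One should think of $\pr_K\xi$ as $\xi\wedge\phi^{1/2}$.

\begin{lemma}\label{lem:criterion}
Let $\E$ be a closed densely defined form with $\E\circ J=\E$, and let $D$ be a $J$-invariant core. If $\E(\pr_Ka)\leq\E(a)$ for all $a\in D^J$, then the associated semigroup leaves $C$ invariant.
\end{lemma}
\begin{proof}
We first show $C=H_+\cap K$. One inclusion follows from \eqref{eq:pairing}. Conversely, let $\xi\in H_+\cap K$. This set is invariant under $(U_t)$, so after averaging with $f_n$ we may assume $\xi\in H_\infty$. Put $\eta=\Delta^{-1/4}\xi$. For $d\in\AA_\phi$ let $h=\pi_l(Jd)^\ast\pi_l(Jd)$. Then $\phi(h)=\norm d^2$ and $\Delta^{1/2}\Lambda(h)=dd^\flat$, so that
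\[
0\leq\langle\xi,\iota(h)\rangle=\langle\pi_r(d)\eta,d\rangle\leq\norm d^2.
\]
By polarization, $\eta$ is left-bounded with $0\leq\pi_l(\eta)\leq1$. Thus $\xi\in C$.

By continuity of $\pr_K$ and lower semicontinuity of $\E$, we have $\E\circ\pr_K\leq\E$ on $H^J$. For $\xi\in K$ and $\lambda>0$ the minimizer of $\E(\cdot)+\lambda\norm{\,\cdot-\xi}^2$ therefore lies in $K$. So the normalized resolvents, and with them the semigroup, leave $K$ invariant (this is the criterion of \cite{Ouh96}). By linearity, $H_+=-\bigcap_{\lambda>0}\lambda K$ is invariant as well.
\end{proof}

\section{Accretive Tomita bimodules}\label{sec:bimodules}

In this section we introduce the codomains of our derivations and an averaging construction that produces examples. The definition modifies that of a Tomita bimodule in \cite{Wir22}. The idea of replacing positivity of the analytic generator by accretivity of its square root is from \cite{VW26}. We fix a Tomita subalgebra $\AA$.

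\subsection{Bimodules and flows}

A \emph{pre-Hilbert bimodule} over $\AA$ is a pre-Hilbert space $\H$ with commuting left and right actions of $\AA$ such that
\begin{align*}
\norm{a\xi}&\leq\norm{\pi_l(a)}\norm\xi,&\langle a\xi,\eta\rangle&=\langle\xi,a^\sharp\eta\rangle,\\
\norm{\xi a}&\leq\norm{\pi_r(a)}\norm\xi,&\langle\xi a,\eta\rangle&=\langle\xi,\eta a^\flat\rangle.
\end{align*}
Its completion is denoted by $\overline\H$. A \emph{conjugation} on $\H$ is an anti-linear isometric involution $\J$ with $\J(a\xi)=(\J\xi)(Ja)$.

\begin{definition}\label{def:flow}
An \emph{accretive flow} on a pre-Hilbert bimodule $\H$ is a group $(\U_z)_{z\in\IC}$ of linear maps on $\H$ such that for all $\xi\in\H$ and $a\in\AA$
\begin{enumerate}[(a)]
\item $z\mapsto\U_z\xi$ is entire with values in $\overline\H$,
\item $\U_z(a\xi)=(U_za)(\U_z\xi)$ and $\U_z(\xi a)=(\U_z\xi)(U_za)$,
\item $\Re\langle\xi,\U_{is}\xi\rangle\geq0$ for $0\leq s\leq\frac12$.
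\end{enumerate}
An \emph{accretive Tomita bimodule} is a pre-Hilbert bimodule with an accretive flow and a conjugation such that $\J\U_z=\U_{\bar z}\J$.
\end{definition}

\begin{remark}
In a Tomita bimodule in the sense of \cite{Wir22} one has $\langle\xi,\U_{is}\xi\rangle=\norm{\U_{is/2}\xi}^2$, so it is accretive. We do not assume that the actions are normal or non-degenerate. As in \cite{CS03}, degenerate actions account for killing. They are already needed for $\M=\IC$ and $\E(a)=\abs a^2$.
\end{remark}

Condition (c) says precisely that for every $\xi$ the entire function $\langle\U_{\bar z}\xi,\U_z\xi\rangle$ has non-negative real part on $\IS$. Indeed, at $z=t+is/2$ its value is $\langle\eta,\U_{is}\eta\rangle$ with $\eta=\U_{\bar z}\xi$, and at $\bar z$ it takes the conjugate value.

\begin{lemma}\label{lem:B}
An accretive flow satisfies $\norm{\U_t\xi}\leq e^{\pi\abs t}\norm\xi$ for $t\in\IR$. The closure $B$ of $\U_{i/2}$ in $\overline\H$ is m-accretive. In particular, $1+B$ has a bounded inverse and $B^\ast$ is accretive.
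\end{lemma}
\begin{proof}
The bound follows from Lemma \ref{lem:strip}(b). Since $\U_{i/2}$ is densely defined and accretive, it is closable, $B$ is accretive and $1+B$ has closed range. For $\xi\in\H$ the integral $\eta=\frac12\int p(t)\U_{t-i/4}\xi\,dt$ converges in the graph norm of $B$, and $(1+B)\eta=\xi$ by Lemma \ref{lem:strip}(a). Thus $1+B$ is onto.
\end{proof}

\subsection{Derivations}

A \emph{derivation} is a linear map $\delta$ from $\AA$ to a pre-Hilbert bimodule $\H$ with $\delta(ab)=a\delta(b)+\delta(a)b$. It is \emph{closable} if it is closable as an operator from $H$ to $\overline\H$, and then we put $\E_\delta=\norm{\bar\delta(\cdot)}^2$. The generator of this form is $\delta^\ast\bar\delta$. Given a conjugation or a flow on $\H$, we call $\delta$ \emph{real} if $\delta J=\J\delta$, \emph{covariant} if $\delta U_z=\U_z\delta$, and \emph{symmetric} if it is both.

Accretivity can be expressed in terms of $\delta$ alone. Let $\tilde\AA$ be $\AA$ with a new unit adjoined, which is fixed by $U_z$ and acts as the identity on $\H$. Let $\F=\tilde\AA\odot\AA$ with the diagonal action of $U_z$. Define $\delta_\ast\colon\F\to\H$ by $\delta_\ast(a\otimes b)=a\delta(b)$. By the product rule, $\delta_\ast(\F)$ is the sub-bimodule generated by $\delta(\AA)$. For $\omega\in\F$ put
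\[
g^\delta_\omega(z)=\langle\delta_\ast(U_{\bar z}\omega),\delta_\ast(U_z\omega)\rangle.
\]

\begin{definition}
A derivation $\delta$ is \emph{accretive} if $z\mapsto\delta(U_za)$ is entire for all $a\in\AA$ and $\Re g_\omega^\delta\geq0$ on $\IS$ for all $\omega\in\F$.
\end{definition}

\begin{lemma}\label{lem:flow}
A derivation $\delta$ is accretive if and only if $\delta_\ast(\F)$ has an accretive flow for which $\delta$ is covariant. This flow is unique. If $\delta$ is also real, then $\delta_\ast(\F)$ is an accretive Tomita bimodule and $\delta$ is symmetric.
\end{lemma}
\begin{proof}
Such a flow must satisfy $\U_z\delta_\ast(\omega)=\delta_\ast(U_z\omega)$. This gives uniqueness and one implication. Conversely, let $\delta$ be accretive. Then $z\mapsto\delta_\ast(U_z\omega)$ is entire. If $\delta_\ast(\omega)=0$, this function vanishes on $\IR$ by Lemma \ref{lem:strip}(b), hence everywhere. So the formula defines $\U_z$. Properties (a) and (c) hold by assumption, and (b) follows from $a\delta(b)c=a\delta(bc)-ab\delta(c)$. The last claim follows from $\J(a\delta(b))=\delta(Jb)(Ja)$.
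\end{proof}

A conjugation can be added afterwards. Let $\H^c=\{\xi^c\mid\xi\in\H\}$ be the conjugate space, with the actions $a\xi^c=(\xi(Ja))^c$ and $\xi^ca=((Ja)\xi)^c$. On $\H\oplus\H^c$ we have the conjugation $\J(\xi,\eta^c)=(\eta,\xi^c)$. The \emph{double} of $\delta$ is the real derivation
\[
\delta^{\mathrm d}(a)=2^{-1/2}\bigl(\delta(a),\delta(Ja)^c\bigr).
\]
If $\norm{\delta(Ja)}=\norm{\delta(a)}$ for all $a$, then $\norm{\delta^{\mathrm d}(a)}=\norm{\delta(a)}$. If $\delta$ is accretive, so is $\delta^{\mathrm d}$, because an accretive flow on a bimodule induces the accretive flow $\xi^c\mapsto(\U_{\bar z}\xi)^c$ on its conjugate.

\subsection{Averaging along the modular group}

The next construction goes back to Park \cite{Par00} in the case of inner derivations.

\begin{proposition}\label{prop:average}
Let $\partial\colon\AA\to\K$ be a closable derivation such that
\[
\Q(a)=\int_\IR p(t)\norm{\partial(U_ta)}^2\,dt<\infty
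\]
for all $a\in\AA$. Then there is a closable accretive derivation $\delta$ on $\AA$ with $\norm{\delta(a)}^2=\Q(a)$. Moreover, $\Q(U_ta)\leq e^{2\pi\abs t}\Q(a)$.
\end{proposition}
\begin{proof}
Let $\H=L_2(\IR,p\,dt;\overline\K)$ with the actions $(a\xi)(t)=(U_ta)\xi(t)$ and $(\xi a)(t)=\xi(t)(U_ta)$, and let $\delta(a)(t)=\partial(U_ta)$. This function is measurable, being the pointwise limit of the continuous functions $\bar\partial(1+\abs{\bar\partial}/n)^{-1}U_ta$. Clearly $\delta$ is a derivation.

The formula $\Q(\xi)=\int p(t)\E_\partial(U_t\xi)\,dt$ extends $\Q$ to a form on $H$, which is closed by Fatou's lemma. So $\delta$ is closable. The inequality $p(t-r)\leq e^{2\pi\abs r}p(t)$ gives $\Q\circ U_r\leq e^{2\pi\abs r}\Q$. By Lemma \ref{lem:analytic}, $z\mapsto\delta(U_za)$ is entire. Finally,
\[
g^\delta_\omega(z)=\int_\IR p(t-z)\norm{\partial_\ast(U_t\omega)}^2\,dt
\]
for real $z$. Both sides are holomorphic in the interior of $\IS$, so they agree there. Since $\Re p>0$, it follows that $\Re g^\delta_\omega\geq0$ on $\IS$.
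\end{proof}

\section{Dirichlet forms associated with symmetric derivations}\label{sec:converse}

In this section we show that every closable symmetric derivation defines a completely Dirichlet form (Theorem \ref{thm:converse}). We first construct a regularized absolute value. We then estimate the linear equation for its derivative, and finally show that it belongs to the domain of $\bar\delta$.

\subsection{A Riccati equation}

For $c\in B(H)$ and $\xi,\eta\in H_\infty$, the function $z\mapsto\langle U_{-\bar z}\xi,cU_{-z}\eta\rangle$ is entire and bounded on horizontal strips. If, for a given $z$, it is a bounded form in $\xi$ and $\eta$, we denote the corresponding operator by $\sigma_z(c)$. Let
\[
\V(c)=\int_\IR p(t)\sigma_t(c)\,dt
\]
as a weak integral. This is the $\V$-transform of \cite{VW23}. By Lemma \ref{lem:strip}(a), if $\sigma_{z\pm i/4}(c)$ exist, then so does $\sigma_z(c)$, and
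\begin{equation}\label{eq:poisson}
\sigma_z(c)=\tfrac12\V\bigl(\sigma_{z+i/4}(c)+\sigma_{z-i/4}(c)\bigr).
\end{equation}

Let $\cS$ be the set of all $c\in B(H)$ for which $c\Delta^{1/2}$ is symmetric, or equivalently $\sigma_{i/2}(c)=c^\ast$. It is a norm closed real subspace that contains $1$ and $\pi_l(\AA_\phi^J)$. For $c\in\cS$ we put
\[
\hat c=\sigma_{i/4}(c)=\tfrac12\V(c+c^\ast).
\]
This operator is self-adjoint and determines $c$. It maps $\dom(\Delta^{1/4})$ into itself, and $\Delta^{1/4}\hat c\,\xi=c\Delta^{1/4}\xi$ for $\xi\in\dom(\Delta^{1/4})$. Note that $c+c^\ast=0$ implies $c=0$ for $c\in\cS$.

\begin{lemma}\label{lem:riccati}
Let $a\in\AA_\phi^J$, $\epsilon>0$, $\mu=(1+\epsilon^2)^{1/2}$ and $d_s=s\pi_l(a)-1$. There is a map $\IR\to\cS$, $s\mapsto c_s$, real analytic in norm, such that $c_0=\mu$,
\begin{equation}\label{eq:riccati}
c_s^\ast c_s=d_s^\ast d_s+\epsilon^2,
\end{equation}
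and, for all real $\alpha,\beta$ with $\alpha^2+\beta^2\leq1$,
\begin{equation}\label{eq:order}
\alpha\hat d_s+\beta\epsilon\leq\hat c_s.
\end{equation}
\end{lemma}
\begin{proof}
Let $k_s=d_s^\ast d_s+\epsilon^2$. In the first three steps we fix $s$ and drop it from the notation.

\emph{Step 1:} Construction of $c$.

The operator $A=\Delta^{1/2}k\Delta^{1/2}$ is positive, self-adjoint and injective. Moreover, $\dom(A^{1/2})=\dom(\Delta^{1/2})$ and $\norm{A^{1/2}\zeta}=\norm{k^{1/2}\Delta^{1/2}\zeta}$. Hence $A^{1/2}=c\Delta^{1/2}$ for a unique invertible $c\in B(H)$, and $c^\ast c=k$. Clearly $c\in\cS$, and $c=\mu$ if $s=0$.

The operator $S=(\alpha d+\beta\epsilon)\Delta^{1/2}$ is symmetric, and $\norm{S\zeta}\leq\norm{A^{1/2}\zeta}$ on $\dom(A^{1/2})$ by the Cauchy--Schwarz inequality. For such a pair of operators the Heinz--Kato inequality \cite{Kat52} gives $\abs{\langle\zeta,S\zeta\rangle}\leq\langle\zeta,A^{1/2}\zeta\rangle$. Taking $\zeta=\Delta^{-1/4}\xi$ with $\xi\in H_\infty$ yields \eqref{eq:order}.

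\emph{Step 2:} The operator $\hat c$ is invertible, and
\begin{equation}\label{eq:recover}
c=\tfrac12\V\bigl(\hat c+\hat c^{\,-1}\sigma_{-i/4}(k)\bigr).
\end{equation}

Self-adjointness of $A^{1/2}$ means $c\Delta^{1/2}=\Delta^{1/2}c^\ast$, with equal domains. Thus $c^{-1}\Delta^{1/2}=\Delta^{1/2}(c^{-1})^\ast$, that is, $c^{-1}\in\cS$. The intertwining relation with $\Delta^{1/4}$ shows that $\widehat{c^{-1}}$ is the inverse of $\hat c$. Since $c=(c^{-1})^\ast k$ and $k$ is entire for $\sigma$, we get for $\xi,\eta\in H_\infty$
\[
\langle\Delta^{1/4}\xi,c\Delta^{-1/4}\eta\rangle=\langle\Delta^{1/4}\hat c^{\,-1}\xi,k\Delta^{-1/4}\eta\rangle=\langle\xi,\hat c^{\,-1}\sigma_{-i/4}(k)\eta\rangle.
\]
So $\sigma_{-i/4}(c)=\hat c^{\,-1}\sigma_{-i/4}(k)$, and \eqref{eq:recover} is \eqref{eq:poisson} with $z=0$.

\emph{Step 3:} An integral formula for $\hat c$.

Let $r>0$, $\xi\in H_\infty$, $\zeta=\Delta^{-1/4}\xi$ and $v=(\Delta+rk^{-1})^{-1}\Delta^{1/2}\zeta$. Then $w=\Delta^{1/2}v$ satisfies $k\Delta^{1/2}(\zeta-w)=rv$. Hence $A(\zeta-w)=rw$, which means $w=A(A+r)^{-1}\zeta$. Therefore
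\begin{align*}
\langle\xi,\hat c\,\xi\rangle=\langle\zeta,A^{1/2}\zeta\rangle&=\frac1\pi\int_0^\infty\langle\zeta,A(A+r)^{-1}\zeta\rangle\,\frac{dr}{\sqrt r}\\
&=\frac1\pi\int_0^\infty\langle\Delta^{1/4}\xi,(\Delta+rk^{-1})^{-1}\Delta^{1/4}\xi\rangle\,\frac{dr}{\sqrt r}.
\end{align*}
With $E_r=r^{1/2}(\Delta+r)^{-1/2}$ and $F_r=\Delta^{1/4}(\Delta+r)^{-1/2}$, this reads $\hat c=Y(k^{-1})$, where
\[
\langle\xi,Y(m)\eta\rangle=\frac1\pi\int_0^\infty\bigl\langle F_r\xi,(1+E_r(m-1)E_r)^{-1}F_r\eta\bigr\rangle\,\frac{dr}{\sqrt r}.
\]

\emph{Step 4:} Analyticity.

If $m\in B(H)$ and $\Re m\geq\gamma$ with $0<\gamma\leq1$, then $\Re(1+E_r(m-1)E_r)\geq\gamma$. Also $\frac1\pi\int_0^\infty\norm{F_r\xi}^2r^{-1/2}\,dr=\norm\xi^2$. Thus $Y(m)$ is defined for such $m$, and $\norm{Y(m)}\leq1/\gamma$. The function $k_s$ is a polynomial in $s$. For complex $s$ near a given real point, $\Re(k_s^{-1})$ is bounded below by a positive constant. There $s\mapsto Y(k_s^{-1})$ is bounded and weakly holomorphic, hence holomorphic. So $\hat c_s$ is real analytic in $s$. Since $\sigma_{-i/4}(k_s)$ is also a polynomial, \eqref{eq:recover} shows that $c_s$ is real analytic.
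\end{proof}

\subsection{The linearized equation}

Let $\H$ be a pre-Hilbert bimodule over $\AA$ with an accretive flow. Let $\A$ be the norm closure of $\pi_l(\AA)$ and $\tilde\A=\A\oplus\IC1$ the $C^\ast$-algebra obtained by adjoining a new unit, even if $\A$ is unital. An element $x+\nu1$ is positive in $\tilde\A$ if and only if $\nu\geq0$ and $x+\nu\geq0$ in $B(H)$. The group $\sigma$ is pointwise norm continuous on $\tilde\A$, and the dense $\ast$-subalgebra $\tilde\A_0=\pi_l(\AA)\oplus\IC1$ consists of entire elements. We put $\tilde\cS=(\A\cap\cS)\oplus\IR1$ and extend $c\mapsto\hat c$ to $\tilde\cS$ by $\hat1=1$. Then $\hat c\in\tilde\A$.

The formulas
\[
L(\pi_l(a))\xi=a\xi,\qquad R(\pi_l(U_{i/2}a))\xi=\xi a
\]
define a unital $\ast$-representation $L$ and a unital $\ast$-anti-representation $R$ of $\tilde\A$ on $\overline\H$ with commuting ranges. For $e\in\tilde\A_0$ we have $\U_zL(e)=L(\sigma_z(e))\U_z$ and $\U_zR(e)=R(\sigma_z(e))\U_z$ on $\H$. With $B$ as in Lemma \ref{lem:B}, define bounded operators on $\overline\H$ by
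\[
G=(1+B)^{-1},\qquad\Sigma(c)=GL(c^\ast)+(1-G)R(c)\quad(c\in\tilde\cS).
\]
The map $\Sigma$ is real linear and continuous, and $\Sigma(1)=1$. It describes the derivative of the Riccati equation, as the next lemma shows.

\begin{lemma}\label{lem:Sigma_alg}
If $\delta\colon\AA\to\H$ is a covariant derivation and $a,b\in\AA^J$, then
\[
G\delta(a+a^\sharp)=\delta(a),\qquad G\delta(a^\sharp b+b^\sharp a)=\Sigma(\pi_l(a))\delta(b)+\Sigma(\pi_l(b))\delta(a).
\]
\end{lemma}
\begin{proof}
Since $a^\sharp=U_{i/2}a$, we have $\delta(a^\sharp)=B\delta(a)$. This gives the first identity. Furthermore,
\[
\delta(a^\sharp b)=a^\sharp\delta(b)+\U_{i/2}\bigl(\delta(a)U_{-i/2}b\bigr)=L(\pi_l(a)^\ast)\delta(b)+BR(\pi_l(b))\delta(a).
\]
Apply $G$, use $GB\subset1-G$, and add the same identity with $a$ and $b$ exchanged.
\end{proof}

\begin{lemma}\label{lem:Sigma_est}
Let $c,d\in\tilde\cS$ satisfy $c^\ast c=d^\ast d+\epsilon^2$ and $-\hat c\leq\hat d\leq\hat c$ in $\tilde\A$. Then
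\[
\norm{\Sigma(c)^\ast\eta}^2\geq\norm{\Sigma(d)^\ast\eta}^2+\frac{\epsilon^2}2\norm\eta^2\qquad(\eta\in\overline\H).
\]
\end{lemma}
\begin{proof}
Let $\mathcal C\subset\tilde\A$ be the closed convex cone generated by the elements $\sigma_{i/4}(e^\ast e)$ with $e\in\tilde\A_0$. We claim that
\begin{equation}\label{eq:cross}
\Re\langle q,L(v_1)R(v_2)B^\ast q\rangle\geq0\qquad(v_1,v_2\in\mathcal C,\ q\in\dom(B^\ast)).
\end{equation}
It suffices to treat $v_j=\sigma_{i/4}(e_j^\ast e_j)$. Put $m_\pm=L(\sigma_{\pm i/4}(e_1))R(\sigma_{\pm i/4}(e_2^\ast))$. Then $L(v_1)R(v_2)=m_-^\ast m_+$, and $Bm_+^\ast=m_-^\ast B$ on $\H$. As $\H$ is a core for $B$, we conclude that $m_-q\in\dom(B^\ast)$ and $B^\ast m_-q=m_+B^\ast q$. So the left side of \eqref{eq:cross} equals $\Re\langle m_-q,B^\ast m_-q\rangle$, which is non-negative.

Next we show that $x^\ast\in\mathcal C$ whenever $x\in\tilde\cS$ and $\hat x\geq0$. The map $\theta_n(v)=\int f_n(t-i/4)\sigma_t(v)\,dt$ is bounded on $\tilde\A$. For $e\in\tilde\A_0$, a shift of the contour gives
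\[
\theta_n(e^\ast e)=\int_\IR f_n(t)\,\sigma_{i/4}\bigl(\sigma_t(e)^\ast\sigma_t(e)\bigr)\,dt\in\mathcal C.
\]
By continuity, $\theta_n$ maps all positive elements into $\mathcal C$. The same shift, applied to matrix coefficients with vectors from $H_\infty$, gives $\theta_n(\hat x)=\int f_n(t)\sigma_t(x^\ast)\,dt$. This converges to $x^\ast$ in norm. In particular, $(c\pm d)^\ast\in\mathcal C$.

Now let $q=G^\ast\eta$, so that $\eta=q+B^\ast q$. Then $\Sigma(c)^\ast\eta=L(c)q+R(c^\ast)B^\ast q$, and hence
\[
\norm{\Sigma(c)^\ast\eta}^2=\langle q,L(c^\ast c)q\rangle+\langle B^\ast q,R(c^\ast c)B^\ast q\rangle+2\Re\langle q,L(c^\ast)R(c^\ast)B^\ast q\rangle.
\]
Subtract the same identity for $d$. The first two terms contribute $\epsilon^2(\norm q^2+\norm{B^\ast q}^2)\geq\frac{\epsilon^2}2\norm\eta^2$. The contribution of the third is non-negative by \eqref{eq:cross}, because
\[
2L(c^\ast)R(c^\ast)-2L(d^\ast)R(d^\ast)=L((c+d)^\ast)R((c-d)^\ast)+L((c-d)^\ast)R((c+d)^\ast).\qedhere
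\]
\end{proof}

\subsection{Truncation}

We can now differentiate the solution of the Riccati equation. The completion in Step 1 below is a norm version of the one used in \cite{Wir24}.

\begin{proposition}\label{prop:regularity}
Let $\delta$ be a closable symmetric derivation from $\AA$ to an accretive Tomita bimodule $\H$. Let $a\in\AA^J$ and $\epsilon>0$, and let $\mu$, $c_s$, $d_s$ be as in Lemma \ref{lem:riccati}. Then there is a left-bounded vector $b\in\dom(\bar\delta)^J$ such that
\[
\pi_l(b)=c_1-\mu\qquad\text{and}\qquad\norm{\bar\delta(b)}\leq\norm{\delta(a)}.
\]
\end{proposition}
\begin{proof}
Equip $\AA$ with left multiplication, the zero right action and the accretive flow $(U_z)$. Then the identity map is a covariant derivation, and so is
\[
\delta'\colon\AA\to\H'=\AA\oplus\H,\qquad\delta'(x)=(x,\delta(x)).
\]
Let $G$ and $\Sigma$ be the operators associated with $\H'$. They are diagonal with respect to the decomposition $\overline{\H'}=H\oplus\overline\H$.

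\emph{Step 1:} Completion of the algebra.

Let $\BB$ be the Fr\'echet completion of $\AA$ with respect to the norms
\[
\norm x_n=\sup_{\abs z\leq n}\bigl(\norm{\pi_l(U_zx)}+\norm{\delta'(U_zx)}\bigr).
\]
Since $\norm{\pi_r(x)}=\norm{\pi_l(U_{i/2}x)}$ and $\delta$ is symmetric, the product and the maps $J$, $U_z$, $\pi_l$ and $\delta'$ extend continuously to $\BB$. Lemma \ref{lem:Sigma_alg} remains valid on $\BB^J$. The map $t\mapsto U_tx$ is continuous, and $\norm{U_tx}_n\leq e^{\pi\abs t}\norm x_n$ by Lemma \ref{lem:B}. So the integral
\[
I(x)=\frac12\int_\IR p(t)U_{t-i/4}x\,dt
\]
defines a continuous map on $\BB$. By Lemma \ref{lem:strip}(a), $I(x)+U_{i/2}I(x)=x$ holds on $\AA$, hence on $\BB$. If $x^\sharp=x$, that is, $Jx=U_{-i/2}x$, then $I(x)\in\BB^J$ and $I(x)+I(x)^\sharp=x$.

\emph{Step 2:} The Taylor coefficients of $c_s$.

Write $c_s=\mu+\sum_{n\geq1}s^n\gamma_n$ for small $s$, where $\gamma_n\in\cS$. Let $\kappa_1=-(a+a^\sharp)$, $\kappa_2=a^\sharp a$ and $\kappa_n=0$ for $n\geq3$. By Step 1 we can recursively find $b_n\in\BB^J$ such that
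\begin{equation}\label{eq:recursion}
\mu(b_n+b_n^\sharp)+\sum_{j=1}^{n-1}b_j^\sharp b_{n-j}=\kappa_n.
\end{equation}
On the other hand, comparing coefficients in \eqref{eq:riccati} gives
\[
\mu(\gamma_n+\gamma_n^\ast)+\sum_{j=1}^{n-1}\gamma_j^\ast\gamma_{n-j}=\pi_l(\kappa_n).
\]
An element of $\cS$ is determined by its real part, so $\gamma_n=\pi_l(b_n)$ by induction. In particular, the image of $c_s-\mu$ in $B(H)/\A$ vanishes for small $s$. By analyticity, $c_s-\mu\in\A$ for all $s\in\IR$.

\emph{Step 3:} The candidate for the derivative.

We regard $c_s$ and $d_s$ as elements of $\tilde\cS$ with scalar parts $\mu$ and $-1$. As $\mu^2=1+\epsilon^2$, the relations \eqref{eq:riccati} and $-\hat c_s\leq\hat d_s\leq\hat c_s$ hold in $\tilde\A$. By Lemma \ref{lem:Sigma_est}, the operators $\Sigma(c_s)^\ast$ are bounded below by $\epsilon/\sqrt2$. They depend continuously on $s$, and $\Sigma(c_0)=\mu$. By the method of continuity they are all invertible. Lemma \ref{lem:Sigma_est} then gives
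\begin{equation}\label{eq:contractive}
\norm{\Sigma(c_s)^{-1}\Sigma(d_s)}=\norm{\Sigma(d_s)^\ast(\Sigma(c_s)^\ast)^{-1}}\leq1.
\end{equation}
Define a real analytic function $\IR\to\overline{\H'}$ by
\[
\zeta(s)=s\,\Sigma(c_s)^{-1}\Sigma(d_s)\delta'(a).
\]

\emph{Step 4:} The Taylor coefficients of $\zeta$.

Write $\zeta(s)=\sum_{n\geq1}s^n\zeta_n$ for small $s$. By Lemma \ref{lem:Sigma_alg}, $G\delta'(\kappa_1)=-\delta'(a)$ and $G\delta'(\kappa_2)=\Sigma(\pi_l(a))\delta'(a)$. Comparing coefficients in $\Sigma(c_s)\zeta(s)=s\Sigma(d_s)\delta'(a)$ therefore gives
\[
\mu\zeta_n+\sum_{j=1}^{n-1}\Sigma(\gamma_j)\zeta_{n-j}=G\delta'(\kappa_n).
\]
If we apply $G\delta'$ to \eqref{eq:recursion} and use Lemma \ref{lem:Sigma_alg}, we see that the vectors $\delta'(b_n)$ satisfy the same recursion. Hence $\zeta_n=\delta'(b_n)$.

\emph{Conclusion:} Let $\mathcal G$ be the norm closure of the real subspace $\{(\pi_l(x),\delta'(x))\mid x\in\AA^J\}$ of $B(H)\oplus\overline{\H'}$. The function $s\mapsto(c_s-\mu,\zeta(s))$ is real analytic on $\IR$, and by Steps 2 and 4 its Taylor coefficients at $0$ lie in $\mathcal G$. So its image in the quotient by $\mathcal G$ vanishes identically. At $s=1$ we obtain a sequence $(x_n)$ in $\AA^J$ with $\pi_l(x_n)\to c_1-\mu$ in norm and $(x_n,\delta(x_n))\to\zeta(1)$. Thus $\zeta(1)=(b,\bar\delta(b))$, where $b\in\dom(\bar\delta)^J$ is left-bounded and $\pi_l(b)=c_1-\mu$. The estimate follows from \eqref{eq:contractive}, since the operator there is diagonal.
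\end{proof}

\begin{theorem}\label{thm:converse}
If $\delta$ is a closable symmetric derivation from a Tomita subalgebra $\AA$ to an accretive Tomita bimodule, then $\E_\delta$ is a completely Dirichlet form.
\end{theorem}
\begin{proof}
Since $\delta$ is real, $\E_\delta\circ J=\E_\delta$. We verify the hypothesis of Lemma \ref{lem:criterion}. Let $a\in\AA^J$ and $\epsilon>0$, and let $b_\epsilon$ be the vector from Proposition \ref{prop:regularity}. Put $x=\pi_l(a)$ and $y=\pi_l(b_\epsilon)$, so that $d_1=x-1$ and $c_1=\mu+y$. Then \eqref{eq:riccati} becomes
\begin{equation}\label{eq:expanded}
\mu(y+y^\ast)+(x+x^\ast)+y^\ast y=x^\ast x.
\end{equation}
As $\n_\phi$ is a left ideal containing $x$, $x^\ast$ and $y$, it follows that $y^\ast\in\n_\phi$. Thus $b_\epsilon\in\dom(\Delta^{1/2})$ and $\Lambda(y^\ast)=J\Delta^{1/2}b_\epsilon=\Delta^{-1/2}b_\epsilon$. Consequently, $\hat y\in\n_\phi$ and
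\[
\Lambda(\hat y)=(\Delta^{1/4}+\Delta^{-1/4})^{-1}(b_\epsilon+\Delta^{-1/2}b_\epsilon)=\Delta^{-1/4}b_\epsilon.
\]
So $b_\epsilon=\iota(\hat y)$, and in the same way $a=\iota(\hat x)$.

Taking $(\alpha,\beta)=(1,0)$ and $(\alpha,\beta)=(-1/\mu,\epsilon/\mu)$ in \eqref{eq:order}, we obtain
\[
\hat x-\hat y\leq1+\mu\qquad\text{and}\qquad h:=\mu\hat y+\hat x\geq0.
\]
Applying $\V$ to \eqref{eq:expanded} gives $2h+\V(y^\ast y)=\V(x^\ast x)$. Since $\phi$ is normal and $\sigma$-invariant, $\phi\circ\V=\phi$ on $\M_+$. Therefore
\[
2\phi(h)=\norm a^2-\norm{b_\epsilon}^2.
\]
In particular, $h\in\p_\phi$ and $\norm{b_\epsilon}\leq\norm a$.

Choose a sequence $\epsilon\to0$ along which $b_\epsilon$ converges weakly to some $b_0$, and let $u=\frac12(a-b_0)$. By \eqref{eq:pairing} we have $a-b_\epsilon\in(1+\mu)K$, and $\mu\to1$, so $u\in K$. For $v\in K$ the definition of $K$ gives
\[
\langle\mu b_\epsilon+a,v\rangle=\langle\iota(h),v\rangle\leq\phi(h)=\tfrac12\bigl(\norm a^2-\norm{b_\epsilon}^2\bigr).
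\]
In the limit,
\[
\langle a+b_0,v\rangle\leq\tfrac12\bigl(\norm a^2-\norm{b_0}^2\bigr)=\langle a+b_0,u\rangle.
\]
As $a+b_0=2(a-u)$, this says $\langle a-u,v-u\rangle\leq0$ for all $v\in K$. Hence $u=\pr_Ka$. Closed forms are weakly lower semicontinuous, so $\E_\delta(b_0)\leq\E_\delta(a)$, and by convexity $\E_\delta(u)\leq\E_\delta(a)$. By Lemma \ref{lem:criterion}, the semigroup $(T_t)$ of $\E_\delta$ leaves $C$ invariant.

Finally, $\AA\odot M_n(\IC)$ is a Tomita subalgebra for $\phi\otimes\operatorname{tr}_n$. With matrix multiplication, $\H\odot M_n(\IC)$ is an accretive Tomita bimodule over it; the norm bounds hold because the two actions extend to a $\ast$-representation and a $\ast$-anti-representation of the $C^\ast$-algebra $M_n(\A)$. The derivation $\delta\odot\id_n$ is closable and symmetric, and the semigroup of its form is $(T_t\otimes\id_n)$. By what we have just shown, it leaves $C_n$ invariant.
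\end{proof}

\section{Symmetric derivations associated with Dirichlet forms}\label{sec:forward}

In this section we construct a derivation from a completely Dirichlet form, deduce the characterization, and discuss uniqueness. For a state and a unital semigroup, the substance of the first three subsections, up to Theorem \ref{thm:existence}, is contained in \cite{VW23,VW26}. Like these articles, we approximate by bounded forms and take an ultraproduct. We give full proofs because we need weights and non-unital semigroups.

\subsection{The bounded case}

\begin{proposition}\label{prop:bounded}
Let $\Phi$ be a normal completely positive contraction on $\M$ with $\phi\circ\Phi\leq\phi$, and let $T\in B(H)$ be self-adjoint with $T\iota(x)=\iota(\Phi x)$ for $x\in\m_\phi$. Then there is a bounded derivation $\partial$ on $\AA_\phi$ such that
\[
\langle a,(1-T)a\rangle=\int_\IR p(t)\norm{\partial(U_ta)}^2\,dt\qquad(a\in\AA_\phi).
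\]
\end{proposition}
\begin{proof}
By the Kadison--Schwarz inequality, $X\Lambda(x)=\Lambda(\Phi x)$ defines a contraction on $H$. Since $\Lambda(\m_\phi)$ is a core for $\Delta^{1/4}$, we have $T\Delta^{1/4}\subset\Delta^{1/4}X$. The entire function $F(z)=\langle U_{\bar z}a,(1-T)U_za\rangle$ is bounded on $\IS$, and
\[
F(t-i/4)=\langle U_ta,(1-X)U_ta\rangle=\overline{F(t+i/4)}.
\]
By Lemma \ref{lem:strip}(a), it suffices to find a derivation with $\norm{\partial(a)}^2=\Re\langle a,(1-X)a\rangle$.

Let $\Phi=V^\ast\pi(\cdot)V$ be the minimal Stinespring dilation, on a Hilbert space $\K$. The formula $\rho(x')\pi(y)V\eta=\pi(y)Vx'\eta$ defines a representation of $\M'$ that commutes with $\pi$ \cite[Theorem 1.3.1]{Arv69}. So $\K$ is a bimodule over $\AA_\phi$ with the actions $\pi\circ\pi_l$ and $\rho\circ\pi_r$, and $V(ab)=(Va)b$.

Let $(e_j)$ be a net of right-bounded vectors with $\norm{\pi_r(e_j)}\leq1$ and $\pi_r(e_j)\to1$ strongly. For $x\in\n_\phi$,
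\[
\norm{\pi(x)Ve_j}=\norm{\pi_r(e_j)\Lambda(\Phi(x^\ast x)^{1/2})}\leq\norm{\Lambda(x)}.
\]
Moreover, $\langle\pi(y)V\eta,\pi(x)Ve_j\rangle=\langle\eta,\pi_r(e_j)\Lambda(\Phi(y^\ast x))\rangle$ converges for all $y\in\M$ and $\eta\in H$. So the weak limit $W\Lambda(x)=\lim_j\pi(x)Ve_j$ defines a contraction $W\colon H\to\K$ with
\[
\langle\pi(y)V\eta,W\Lambda(x)\rangle=\langle\eta,\Lambda(\Phi(y^\ast x))\rangle.
\]
From this identity one reads off that $V^\ast W=X$, that $Wy=\pi(y)W$ for $y\in\M$, and that $(Wa)b=a(Vb)$ for $a,b\in\AA_\phi$. Hence
\[
(W-V)(ab)=a(Wb)-(Va)b=a\bigl((W-V)b\bigr)+\bigl((W-V)a\bigr)b.
\]

As $W^\ast W\in\M'$, the map $(1-W^\ast W)^{1/2}$ is a derivation into $H$ with the usual left action and the zero right action. As $V^\ast V=\Phi(1)\in\M$, the map $(1-V^\ast V)^{1/2}$ is a derivation into $H$ with the zero left action and the usual right action. Let $\partial$ be $2^{-1/2}$ times the direct sum of these three derivations. Then $\norm{\partial(a)}^2=\norm a^2-\Re\langle Va,Wa\rangle$, as required.
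\end{proof}

\subsection{\texorpdfstring{The Tomita algebra $\AA_\E$}{The Tomita algebra of a Dirichlet form}}

Let $\E$ be a completely Dirichlet form with semigroup $(T_t)$. The forms $\E_n(\xi)=n\langle\xi,(1-T_{1/n})\xi\rangle$ increase to $\E$. By Theorem \ref{thm:GL} and Propositions \ref{prop:bounded} and \ref{prop:average}, there are accretive derivations $\delta_n\colon\AA_\phi\to\H_n$ with $\norm{\delta_n(a)}^2=\E_n(a)$. As in \cite{Wir22}, let
\[
\AA_\E=\{a\in\AA_\phi\mid U_za\in\dom(\E)\text{ for all }z\in\IC\}.
\]

\begin{proposition}\label{prop:algebra}
For all $t\in\IR$ we have
\begin{equation}\label{eq:harnack}
\E\circ U_t\leq e^{2\pi\abs t}\E.
\end{equation}
The space $\AA_\E$ is a Tomita subalgebra and a core for $\E$. For $a\in\AA_\E$ the map $z\mapsto U_za$ is entire for the form norm.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:average}, each $\E_n$ satisfies \eqref{eq:harnack} on $\AA_\phi$, hence on $H$. This passes to the limit, and Lemma \ref{lem:analytic} gives the last claim. The product rule for $\delta_n$ implies
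\[
\E(ab)^{1/2}\leq\norm{\pi_l(a)}\,\E(b)^{1/2}+\E(a)^{1/2}\norm{\pi_r(b)}\qquad(a,b\in\AA_\E).
\]
Thus $\AA_\E$ is an algebra. It is clearly invariant under $J$ and $U_z$.

The space $\iota(\m_\phi)$ is dense in $H$ and invariant under $(T_t)$, so $\iota(\m_\phi)\cap\dom(\E)$ is a core. Let $\xi=\iota(x)$ belong to it, and put $\xi_n=\int f_n(t)U_t\xi\,dt$. Then
\[
U_z\xi_n=\int_\IR f_n(t-z)U_t\xi\,dt=\Lambda\left(\int_\IR f_n(t-z+i/4)\sigma_t(x)\,dt\right).
\]
The first integral converges in the form norm by \eqref{eq:harnack}, and the second lies in $\n_\phi\cap\n_\phi^\ast$. So $\xi_n\in\AA_\E$. By Lemma \ref{lem:analytic}, $\xi_n\to\xi$ in the form norm.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:existence}
For every completely Dirichlet form $\E$ there are an accretive Tomita bimodule over $\AA_\E$ and a closable symmetric derivation $\delta$ from $\AA_\E$ into it such that $\E=\E_\delta$.
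\end{theorem}
\begin{proof}
The Hilbert space ultraproduct of the spaces $\overline{\H_n}$ along a free ultrafilter is a pre-Hilbert bimodule over $\AA_\E$. Since $\norm{\delta_n(a)}^2\nearrow\E(a)$, the map $\delta_\infty(a)=(\delta_n(a))_n$ is a derivation on $\AA_\E$ with $\norm{\delta_\infty(a)}^2=\E(a)$. By Proposition \ref{prop:algebra}, $z\mapsto\delta_\infty(U_za)$ is entire. Furthermore, $g_\omega^{\delta_\infty}$ is the pointwise ultralimit of the functions $g_\omega^{\delta_n}$. So $\delta_\infty$ is accretive. As $\E\circ J=\E$, its double $\delta$ is a real accretive derivation with $\norm{\delta(a)}^2=\E(a)$. Lemma \ref{lem:flow} provides the bimodule. Since $\E$ is closed and $\AA_\E$ is a core, $\delta$ is closable and $\E_\delta=\E$.
\end{proof}

To see that accretivity is necessary, we determine how much of a derivation can be recovered from its form. The computation is a twisted version of the one behind the formula for the inner product in \cite{CS03,Wir22}.

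\begin{lemma}\label{lem:compare}
Let $\E$ be a completely Dirichlet form and $\AA\subset\AA_\E$ a Tomita subalgebra. If $\delta_1$ and $\delta_2$ are real derivations on $\AA$ with $\norm{\delta_j(a)}^2=\E(a)$, then for every $\omega\in\F$ there are $\beta_\pm\in\IR$ such that
\[
g_\omega^{\delta_1}(z)-g_\omega^{\delta_2}(z)=\beta_+e^{2\pi z}+\beta_-e^{-2\pi z}.
\]
\end{lemma}
\begin{proof}
On either bimodule, $[\xi,\eta]=\langle\J\xi,\eta\rangle$ is a symmetric bilinear form. Write $c'=U_{-i/2}c$. Since $(Jc')^\sharp=c$, we have $[\xi,c\eta]=[\xi c',\eta]$. Let
\[
\tau_j(a,c,b)=[\delta_j(a),c\delta_j(b)]\qquad(a,b\in\AA,\ c\in\tilde\AA).
\]
Then $\tau_j(a,1,b)=\E(Ja,b)$. For $c\in\AA$ the product rule gives
\[
\tau_j(a,c,b)=[\delta_j(ac')-a\delta_j(c'),\delta_j(b)]=\E(J(ac'),b)-\tau_j(b,a,c').
\]
So $\tau=\tau_1-\tau_2$ vanishes for $c=1$, and for $c\in\AA$ it satisfies
\[
\tau(a,c,b)=-\tau(b,a,c')=\tau(c',b,a')=-\tau(a',c',b').
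\]
For $\omega=\sum_ka_k\otimes b_k$, the difference $D=g^{\delta_1}_\omega-g_\omega^{\delta_2}$ is given by
\[
D(z)=\sum_{k,l}\tau\bigl(U_zJb_k,U_z(a_k^\sharp a_l),U_zb_l\bigr).
\]
Hence $D(z-i/2)=-D(z)$. By Proposition \ref{prop:algebra}, $D$ is entire and of order $O(e^{2\pi\abs{\Re z}})$ on horizontal strips. It is therefore an odd holomorphic function of $e^{2\pi z}\in\IC\setminus\{0\}$ with at most simple poles at $0$ and $\infty$. The coefficients are real because $D$ is real on $\IR$.
\end{proof}

\begin{theorem}\label{thm:char}
Let $\delta$ be a closable real derivation from a Tomita subalgebra $\AA$ to a pre-Hilbert bimodule with conjugation. The following are equivalent:
\begin{enumerate}[(i)]
\item $\E_\delta$ is a completely Dirichlet form.
\item $\delta$ is accretive.
\item The bimodule generated by $\delta(\AA)$ has a flow that makes it an accretive Tomita bimodule and $\delta$ a symmetric derivation.
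\end{enumerate}
Every completely Dirichlet form $\E$ equals $\E_\delta$ for such a derivation with $\AA=\AA_\E$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:flow} gives (ii)$\iff$(iii), Theorem \ref{thm:converse} gives (iii)$\implies$(i), and the last claim is Theorem \ref{thm:existence}.

(i)$\implies$(ii): Let $\E=\E_\delta$. Then $\AA\subset\AA_\E$, so $z\mapsto\delta(U_za)$ is entire by Proposition \ref{prop:algebra}. Apply Lemma \ref{lem:compare} to $\delta$ and the restriction $\delta_2$ of the derivation from Theorem \ref{thm:existence}, and apply Lemma \ref{lem:strip}(b) to $g_\omega^{\delta_2}$. We obtain a function $\nu\geq0$ and real numbers $\alpha_\pm$ such that
\[
g^\delta_\omega(z)=\int_\IR p(t-z)\nu(t)\,dt+\alpha_+e^{2\pi z}+\alpha_-e^{-2\pi z}
\]
in the interior of $\IS$, where the integral is $o(e^{2\pi\abs z})$ on the real axis. Since $g_\omega^\delta\geq0$ on $\IR$, we must have $\alpha_\pm\geq0$. So all three terms have non-negative real part.
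\end{proof}

\begin{remark}
Suppose that $\phi$ is a state with cyclic vector $\Omega$. The semigroup is unital if and only if $\E(\Omega)=0$. By the product rule, this holds if and only if $\Omega\in\AA_\E$ and $\Omega$ acts as the identity on both sides of the bimodule generated by $\delta(\AA_\E)$. So in the setting of \cite{VW23,VW26}, Theorem \ref{thm:char} identifies the quantum Dirichlet forms with the squares of closable symmetric derivations from unital Tomita subalgebras into unital accretive Tomita bimodules.
\end{remark}

\subsection{Uniqueness}

Let $\E$ be a completely Dirichlet form and $a\in\AA_\E$. By Theorem \ref{thm:existence}, Lemma \ref{lem:strip}(b) applies to $g(z)=\E(U_{\bar z}a,U_za)$. Hence the limits
\[
\E_\pm(a)=\lim_{t\to\infty}e^{-2\pi t}\E(U_{\pm t}a)
\]
exist, and we have the decomposition into non-negative forms
\begin{equation}\label{eq:decomposition}
\E(a)=\int_\IR p(t)\Re\E(U_{t-i/4}a,U_{t+i/4}a)\,dt+\E_+(a)+\E_-(a).
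\end{equation}
By \eqref{eq:harnack} and density, the limits exist for all $a\in\dom(\E)$, and $\E_\pm\leq\E$. We call $\E_+$ and $\E_-$ the \emph{chiral parts} of $\E$. They vanish if $\E$ is bounded, if $\E$ is GNS-symmetric, or if eigenvectors of $\Delta$ span a core for $\E$.

\begin{theorem}\label{thm:unique}
Let $\E$ be a completely Dirichlet form with $\E_+=\E_-=0$, and let $\AA\subset\AA_\E$ be a Tomita subalgebra. For $j=1,2$ let $\delta_j\colon\AA\to\H_j$ be a real derivation whose range generates $\H_j$ as a bimodule and which satisfies $\norm{\delta_j(a)}^2=\E(a)$. Then there is a unique bimodule map $\Theta\colon\H_1\to\H_2$ with $\Theta\delta_1=\delta_2$. It is bijective and isometric, and it intertwines the conjugations and the flows.
\end{theorem}
\begin{proof}
Let $\omega=\sum_ka_k\otimes b_k$. The norm of the action of $U_ta_k$ is bounded uniformly in $t\in\IR$, so
\[
g_\omega^{\delta_j}(t)^{1/2}\leq\mathrm{const}\cdot\sum_k\E(U_tb_k)^{1/2}=o(e^{\pi\abs t}).
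\]
Thus $\beta_\pm=0$ in Lemma \ref{lem:compare}, and $\norm{(\delta_1)_\ast(\omega)}=\norm{(\delta_2)_\ast(\omega)}$. So $\Theta(\delta_1)_\ast=(\delta_2)_\ast$ defines a bijective isometry, and this is the only possible choice. It is a bimodule map by the product rule. It intertwines the conjugations because $\J(a\delta_j(b))=\delta_j(Jb)(Ja)$. Finally, $g^{\delta_j}_\omega$ coincides with the corresponding function for the derivation from Theorem \ref{thm:existence}. So both $\delta_j$ are accretive, and $\Theta$ intertwines the flows from Lemma \ref{lem:flow}.
\end{proof}

\begin{remark}
If $\E$ is GNS-symmetric, then $\delta\circ U_t$, with the actions twisted by $U_t$, is another real derivation with the same form. By Theorem \ref{thm:unique}, $\U_t$ is isometric on the generated bimodule. For unital semigroups we thus recover the derivation of \cite[Theorems 6.8, 6.9]{Wir22}. Conversely, if $\U_t$ is isometric, then $\E_\delta\circ U_t=\E_\delta$. So Theorem \ref{thm:converse} contains the main theorem of \cite{Wir24} without the hypothesis that the bimodule is normal.
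\end{remark}

\section{Examples}\label{sec:examples}

In this section we first use Theorem \ref{thm:converse} to construct semigroups. We then exhibit forms with a non-zero chiral part and show that their derivations need not be unique.

\subsection{Forms of Park type}

The following result extends Park's construction \cite{Par00}, for the kernel $p$, from bounded inner derivations to closable ones. It requires no compatibility between the derivation and the modular group other than finiteness of the integral.

\begin{corollary}\label{cor:Park}
Let $\partial$ be a closable derivation from a Tomita subalgebra $\AA$ to a pre-Hilbert bimodule, with $\norm{\partial(Ja)}=\norm{\partial(a)}$. If
\[
\Q(a)=\int_\IR\norm{\partial(\Delta^{it}a)}^2\,\frac{2\,dt}{\cosh2\pi t}
\]
is finite on $\AA$, then $\Q$ is closable on $\AA$ and its closure is a completely Dirichlet form.
\end{corollary}
\begin{proof}
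Apply Theorem \ref{thm:char} to the double of the derivation from Proposition \ref{prop:average}.
\end{proof}

\subsection{Half-sided translations}

Let $\phi$ be the state given by a cyclic and separating unit vector $\Omega$. A \emph{half-sided translation} is a unitary group $V_s=e^{isP}$ with $P\geq0$ and $P\Omega=0$ such that $V_s\M V_s^\ast\subset\M$ for $s\geq0$. Examples with $P\neq0$ are the lightlike translations of the wedge algebra of a free quantum field in its vacuum state. Borchers' theorem \cite{Bor92} states that every half-sided translation satisfies
\[
U_tV_sU_{-t}=V_{e^{-2\pi t}s},\qquad JV_sJ=V_{-s}.
\]
Let $\alpha_s(x)=V_sxV_s^\ast$ for $s\geq0$, and let $\E^P(\xi)=\norm{P^{1/2}\xi}^2$.

\begin{proposition}\label{prop:Borchers}
The family $(\alpha_s)$ is a KMS-symmetric quantum Markov semigroup with form $\E^P$, and $\E^P\circ U_t=e^{2\pi t}\E^P$. Equip $L_2((0,\infty),s^{-2}ds;H)$ with the actions
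\[
(a\xi)(s)=\alpha_s(\pi_l(a))\xi(s),\qquad(\xi a)(s)=\pi_r(a)\xi(s).
\]
Then $\partial_P(a)(s)=\pi^{-1/2}(V_s-1)a$ is a derivation on $\AA_{\E^P}$ with $\norm{\partial_P(a)}^2=\E^P(a)$.
\end{proposition}
\begin{proof}
For $s\geq0$ and $\xi,\eta\in H_\infty$, the functions $\langle U_{-\bar z}\xi,V_sU_{-z}\eta\rangle$ and $\langle\xi,\exp(ie^{-2\pi z}sP)\eta\rangle$ are continuous on the strip $-\frac14\leq\Im z\leq0$ and holomorphic inside. They agree on $\IR$ by Borchers' theorem, hence also at $z=-i/4$. This gives $e^{-sP}\Delta^{1/4}\subset\Delta^{1/4}V_s$. Applied to $x\Omega$, it says $e^{-sP}\iota(x)=\iota(\alpha_s(x))$. So $(\alpha_s)$ is KMS-symmetric with form $\E^P$. The scaling relation follows from $U_{-t}PU_t=e^{2\pi t}P$.

Since $\int_0^\infty\abs{e^{is\lambda}-1}^2s^{-2}\,ds=\pi\lambda$ for $\lambda\geq0$, we have $\norm{\partial_P(a)}^2=\E^P(a)$. For $x=\pi_l(a)$, the product rule is the identity
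\[
(V_s-1)xb=\alpha_s(x)(V_s-1)b+(\alpha_s(x)-x)b=\alpha_s(x)(V_s-1)b+\pi_r(b)(V_s-1)a.\qedhere
\]
\end{proof}

Thus the constant $2\pi$ in \eqref{eq:harnack} is optimal. Moreover, $\E^P$ coincides with its chiral part $\E^P_+$, so the chiral terms in \eqref{eq:decomposition} cannot be omitted.

\begin{theorem}\label{thm:nonunique}
There is a quantum Markov semigroup, KMS-symmetric with respect to a faithful normal state, whose form $\E$ satisfies $\E=\E_\delta=\E_{\delta'}$ for two symmetric derivations $\delta$ and $\delta'$ on $\AA_\E$ with the following property: there is no bimodule map $\Theta$ between the generated bimodules with $\Theta\delta'=\delta$. Both bimodules can be taken with normal unital actions.
\end{theorem}
\begin{proof}
Fix a half-sided translation with $P\neq0$, and consider $\M\,\bar\otimes\,\M$ with the vector $\Omega\otimes\Omega$. The groups $V_s\otimes1$, $1\otimes V_s$ and $V_s\otimes V_s$ are half-sided translations. Denote their generators by $P_1$, $P_2$ and $P_{12}$, and let
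\[
\E=\E^{P_{12}}=\E^{P_1}+\E^{P_2}.
\]
By Proposition \ref{prop:Borchers}, $\partial=\partial_{P_{12}}$ and $\partial'=\partial_{P_1}\oplus\partial_{P_2}$ are derivations on $\AA_\E$ with $\norm{\partial(a)}^2=\norm{\partial'(a)}^2=\E(a)$. Their bimodules have normal unital actions. Let $\delta$ and $\delta'$ be their doubles. Then $\E_\delta=\E_{\delta'}=\E$, and by Theorem \ref{thm:char} both are symmetric derivations into the accretive Tomita bimodules that they generate.

Let $e\in\AA_{\E^P}$, and put $a=e\otimes\Omega$ and $b=\Omega\otimes e$. These vectors lie in $\AA_\E$. We have $\partial_{P_1}(b)=0$ and
\[
\partial_{P_2}(b)(s)=\partial_{P_{12}}(b)(s)=\pi^{-1/2}\,\Omega\otimes(V_s-1)e.
\]
In the bimodule of $\partial_{P_2}$, both the left and the right action of $a$ replace the first factor $\Omega$ by $e$. Hence $a\partial'(b)=\partial'(b)a$. The same holds with $Je$ in place of $e$, so that
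\[
a\delta'(b)=\delta'(b)a.
\]
In the bimodule of $\partial_{P_{12}}$, the left action of $a$ replaces $\Omega$ by $V_se$. Hence
\[
\bigl(a\partial(b)-\partial(b)a\bigr)(s)=\pi^{-1/2}\,(V_s-1)e\otimes(V_s-1)e.
\]
Since $\AA_{\E^P}$ is a core and $P\neq0$, we can choose $e$ with $\E^P(e)>0$. Then this function is non-zero, and $a\delta(b)\neq\delta(b)a$. So no bimodule map sends $\delta'$ to $\delta$.
\end{proof}

\begin{remark}
The product rule in Proposition \ref{prop:Borchers} holds for all left-bounded $a$ and right-bounded $b$ in the form domain. So the closures of $\delta$ and $\delta'$ are derivations in the sense of \cite{VW23}, and the uniqueness theorem proved there does not extend to unbounded generators. Theorems \ref{thm:unique} and \ref{thm:nonunique} show that the chiral parts are the only obstruction to uniqueness and that this obstruction occurs. We do not know whether \emph{every} form with a non-zero chiral part has more than one derivation.
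\end{remark}

\end{document}
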